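\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathsf d}
\newcommand{\mm}{\mathsf m}
\newcommand{\PP}{\mathscr P}
\newcommand{\bpi}{{\boldsymbol\pi}}
\newcommand{\QCD}{\mathsf{QCD}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\Geo}{\mathrm{Geo}}
\newcommand{\OptGeo}{\mathrm{OptGeo}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\diff}{\mathop{}\!\mathrm d}
\newcommand{\wug}[1]{\lvert\mathrm D#1\rvert_w}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}.\quad}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defs}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

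\title[$\QCD$-spaces are measured-length]{The Measured-Length and Sobolev-to-Lipschitz Properties on $\QCD$-spaces: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dello Schiavo and Suzuki that every metric measure space satisfying Milman's quasi curvature-dimension condition is a measured-length space and has the Sobolev-to-Lipschitz property. Both assertions are derived directly from one density bound. The proof needs no volume comparison, no local compactness, and no differentiation of measures.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{quasi curvature-dimension condition} $\QCD$ of E.~Milman~\cite{Mil21} weakens the interpolation inequality of the condition $\CD(K,N)$ by a constant factor, and thereby accommodates many sub-Riemannian manifolds. L.~Dello Schiavo and K.~Suzuki~\cite[Thm.~3.6, Cor.~3.7]{DS22} showed that $\QCD$ spaces are \emph{measured-length} in the sense of Gigli--Han~\cite{GH18}, and hence have the \emph{Sobolev-to-Lipschitz property}~\ref{eq:SL}. This note reproves both statements, Theorem~\ref{t:Main} and Corollary~\ref{c:SL}, with no additional assumption.

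To our knowledge, the only earlier proof of Theorem~\ref{t:Main} is the one in~\cite{DS22}. There, the required test plans are the optimal plans between normalized balls, and their compression is bounded by means of the $\QCD$ inequality. We keep this choice and this computation. The rest of the argument in~\cite{DS22} rests on:
\begin{itemize}
\item Brunn--Minkowski and Bishop--Gromov inequalities for $\QCD$ spaces, which give properness and local doubling;
\item the negligibility of spheres, via Kell's non-degeneracy results~\cite{Kel17}, and the continuity of optimal plans in their marginals, which together give measurability in the radii;
\item the criterion~\cite[Prop.~3.19]{GH18}, by which a.e.-locally doubling measured-length spaces satisfy~\ref{eq:SL}.
\end{itemize}
None of these is needed here, for the following reasons:
\begin{itemize}
\item the density bound is linear in the plan, so it passes from compact sets of geodesics to the whole plan, whether or not balls are compact;
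\item the optimal plan is the unique solution of three Borel equations, so it is a Borel function of the radii;
\item on the set where $(x,f(x))$ lies in the support of $(\mathrm{id},f)_\sharp\mm$, the Lipschitz estimate holds for $f$ itself, and this set has full measure by separability alone.
\end{itemize}

The idea of deducing~\ref{eq:SL} from geodesics of bounded density is not new. Gigli used it on $\CD(K,N)$ spaces~\cite[\S4.1.3]{Gig13}, relying on Rajala's geodesics~\cite{Raj12}, and an adaptation to $\QCD$ spaces is suggested in~\cite[Rmk.~3.8]{DS22}. Our proof of Corollary~\ref{c:SL} is a variant of Gigli's later argument for $\CD(K,\infty)$ spaces~\cite[Prop.~4.17]{Gig23}, which already avoids doubling. It is also close to that of Creutz--Soultanis~\cite[Prop.~3.2]{CS20}, who use Lusin's theorem and density points. These arguments do not address the measured-length property.

\section{The Quasi Curvature-Dimension Condition}

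Throughout, $(X,\dd)$ is a complete separable metric space, and $\mm$ is a fully supported Borel measure on $X$, finite on bounded sets. Balls are open. For a Polish space $Y$, the set $\PP(Y)$ of Borel probability measures carries the narrow topology, which is again Polish. We write $\PP_2(X)$ for the measures with finite second moment, and $W_2$ for the $L^2$-Wasserstein distance.

Let $I\coloneqq[0,1]$, and let $\Geo(X)\subset\mathcal C(I;X)$ be the closed set of constant-speed minimizing geodesics. Put $\ev_t(\gamma)\coloneqq\gamma_t$ and $\ell(\gamma)\coloneqq\dd(\gamma_0,\gamma_1)$. For $\mu_0,\mu_1\in\PP_2(X)$, the set $\OptGeo(\mu_0,\mu_1)$ of \emph{optimal dynamical plans} consists of those $\bpi\in\PP(\Geo(X))$ with
\begin{equation}\label{eq:Opt}
(\ev_0)_\sharp\bpi=\mu_0,\qquad (\ev_1)_\sharp\bpi=\mu_1,\qquad \int\ell^2\diff\bpi=W_2(\mu_0,\mu_1)^2.
\end{equation}

\begin{defs}[Monge space,~\cite{Mil21}]\label{d:Monge}
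We call $(X,\dd,\mm)$ a \emph{Monge space} if, whenever $\mu_0,\mu_1\in\PP_2(X)$ and $\mu_0\ll\mm$, the set $\OptGeo(\mu_0,\mu_1)$ has exactly one element $\bpi$, this plan is induced by a map, and $\mu_t\coloneqq(\ev_t)_\sharp\bpi\ll\mm$ for $t\in[0,1)$. When $\mu_t\ll\mm$, its density is denoted by $\rho_t$.
\end{defs}

Fix $K\in\R$ and $N\in(1,\infty)$, and let $\kappa\coloneqq\sqrt{|K|/(N-1)}$. For $t\in(0,1)$ and $\theta\geq0$, the distortion coefficient is $\tau^{(t)}_{K,N}(\theta)\coloneqq t^{1/N}\sigma^{1-1/N}$, where
\[
\sigma\coloneqq
\begin{cases}
\sinh(t\kappa\theta)/\sinh(\kappa\theta)&\text{if }K\theta^2<0,\\
t&\text{if }K\theta^2=0,\\
\sin(t\kappa\theta)/\sin(\kappa\theta)&\text{if }0<K\theta^2<(N-1)\pi^2,\\
+\infty&\text{otherwise.}
\end{cases}
\]
If $K\geq0$, then $\sigma\geq t$ by concavity of the sine on $[0,\pi]$. If $K<0$, then $\sigma\geq te^{-\kappa\theta}$, because $u\leq\sinh u\leq ue^u$ for $u\geq0$. In all cases,
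\begin{equation}\label{eq:Tau}
\tau^{(t)}_{K,N}(\theta)\geq t\,e^{-k\theta/N},\qquad k\coloneqq\sqrt{(N-1)\max\{-K,0\}}.
\end{equation}

\begin{defs}[$\QCD$ space,~\cite{Mil21}, {\cite[Dfn.~2.6]{DS22}}]
Let $Q\geq1$. A geodesic Monge space is a $\QCD(Q,K,N)$ \emph{space} if, for all compactly supported probability measures $\mu_0,\mu_1\ll\mm$ and each $t\in(0,1)$, the plan $\bpi\in\OptGeo(\mu_0,\mu_1)$ satisfies
\begin{equation}\label{eq:QCD}
\rho_t(\gamma_t)^{-\frac1N}\geq Q^{-\frac1N}\Big(\tau^{(1-t)}_{K,N}(\ell(\gamma))\,\rho_0(\gamma_0)^{-\frac1N}+\tau^{(t)}_{K,N}(\ell(\gamma))\,\rho_1(\gamma_1)^{-\frac1N}\Big)
\end{equation}
for $\bpi$-a.e.\ $\gamma$. A $\QCD$ \emph{space} is a $\QCD(Q,K,N)$ space for some $Q,K,N$.
\end{defs}

The next lemma is our only use of~\eqref{eq:QCD}. Bounds of this kind go back to Rajala~\cite{Raj12}, and are axiomatized by Gigli--Nobili~\cite{GN22} as the bounded interpolation property.

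\begin{lem}[Density bound]\label{l:Density}
Let $(X,\dd,\mm)$ be a $\QCD(Q,K,N)$ space. Suppose that $\mu_0,\mu_1\leq M\mm$ are probability measures concentrated on a common set of diameter at most $D<\infty$. Then the plan $\bpi\in\OptGeo(\mu_0,\mu_1)$ satisfies
\[
(\ev_t)_\sharp\bpi\leq CM\mm,\qquad t\in I,\qquad\text{where } C\coloneqq Qe^{kD}.
\]
\end{lem}

\begin{proof}
Since $C\geq1$, we may assume that $t\in(0,1)$.

\step{Compact supports}
For $\bpi$-a.e.\ $\gamma$ we have $\ell(\gamma)\leq D$ and $\rho_i(\gamma_i)\leq M$ for $i=0,1$. If $\mu_0$ and $\mu_1$ have compact support, then~\eqref{eq:QCD} and~\eqref{eq:Tau} give
\[
\rho_t(\gamma_t)^{-1/N}\geq (CM)^{-1/N}\big((1-t)+t\big)\qquad\text{for $\bpi$-a.e.\ }\gamma.
\]
Thus $\rho_t\leq CM$ holds $\mu_t$-a.e., and so $\mu_t\leq CM\mm$.

\step{General case}
Let $\Gamma\subset\Geo(X)$ be compact with $a\coloneqq\bpi(\Gamma)>0$, and put $\bpi'\coloneqq a^{-1}\bpi|_\Gamma$. The plan $\bpi'$ is optimal between its own marginals $\mu_0',\mu_1'$ (cf.~\cite[Thm.~4.6]{Vil09}). Indeed, if a coupling $q$ of these had smaller cost, then $(\ev_0,\ev_1)_\sharp(\bpi|_{\Gamma^{\mathrm c}})+aq$ would couple $\mu_0$ and $\mu_1$ at a cost below $W_2(\mu_0,\mu_1)^2$.

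Each $\mu_i'$ is supported in the compact set $\ev_i(\Gamma)$, and $\mu_i'\leq a^{-1}\mu_i\leq a^{-1}M\mm$. The first step therefore gives $(\ev_t)_\sharp\bpi'\leq Ca^{-1}M\mm$. Hence, for every Borel set $E\subset X$,
\[
\mu_t(E)\leq a\,(\ev_t)_\sharp\bpi'(E)+(1-a)\leq CM\mm(E)+(1-a).
\]
As $\Geo(X)$ is Polish, $\bpi$ is tight, and $a$ can be taken arbitrarily close to $1$.
\end{proof}

\section{The measured-length and Sobolev-to-Lipschitz properties}

A measure $\bpi\in\PP(\mathcal C(I;X))$ is a \emph{test plan}~\cite{AGS14} if it is concentrated on absolutely continuous curves, has finite energy $\iint_I|\dot\gamma_t|^2\diff t\diff\bpi$, and has \emph{bounded compression}: $(\ev_t)_\sharp\bpi\leq c\,\mm$ for some constant $c$ and all $t\in I$.

For a bounded Borel set $A$ with $\mm(A)>0$, put $\mm_A\coloneqq\mm(A)^{-1}\mm|_A$. Given two such sets $A,B$ in a $\QCD$ space, let $\bpi^{A,B}$ be the unique element of $\OptGeo(\mm_A,\mm_B)$. It is concentrated on curves of constant speed
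\begin{equation}\label{eq:Speed}
\ell(\gamma)\leq\sup_{x\in A,\,y\in B}\dd(x,y)<\infty,
\end{equation}
and it has bounded compression by Lemma~\ref{l:Density}. Thus $\bpi^{A,B}$ \emph{is a test plan}.

\begin{defs}[Measured-length space,~{\cite[Dfn.~3.16]{GH18}}]\label{d:ML}
We call $(X,\dd,\mm)$ \emph{measured-length} if there is a set $\Omega\subset X$ of full measure such that each pair $x_0,x_1\in\Omega$ admits $\varepsilon>0$ and test plans $\bpi^r$, indexed by $r=(r_0,r_1)\in(0,\varepsilon]^2$, for which:
\begin{enumerate}[$(a)$]
\item\label{i:Borel} $r\mapsto\int\varphi\diff\bpi^r$ is Borel for every bounded continuous $\varphi\colon\mathcal C(I;X)\to\R$;
\item\label{i:Marg} $(\ev_i)_\sharp\bpi^r=\mm_{B_{r_i}(x_i)}$ for $i=0,1$;
\item\label{i:Energy} $\limsup_{r_0,r_1\downarrow0}\iint_I|\dot\gamma_t|^2\diff t\diff\bpi^r\leq\dd(x_0,x_1)^2$.
\end{enumerate}
\end{defs}

We shall use two textbook facts. A map between Polish spaces is Borel if its graph is Borel~\cite[Thm.~14.12]{Kec95}. The function $W_2$ is narrowly lower semicontinuous on $\PP_2(X)\times\PP_2(X)$~\cite[Prop.~7.1.3]{AGS08}.

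\begin{thm}\label{t:Main}
All $\QCD$ spaces are measured-length, with $\Omega=X$ and $\varepsilon=1$.
\end{thm}

\begin{proof}
Fix $x_0,x_1\in X$, possibly equal. For $r\in(0,1]^2$, set
\[
\mu_i^r\coloneqq\mm_{B_{r_i}(x_i)},\qquad \bpi^r\coloneqq\bpi^{B_{r_0}(x_0),\,B_{r_1}(x_1)}.
\]
These test plans satisfy~\ref{i:Marg} by construction. By~\eqref{eq:Speed} their energy is at most $(\dd(x_0,x_1)+r_0+r_1)^2$, which gives~\ref{i:Energy}.

For~\ref{i:Borel}, note that an open ball is the increasing union of the smaller concentric ones. Hence $s\mapsto\mm_{B_s(x_i)}$ is narrowly left-continuous, and so $r\mapsto\mu_i^r$ is Borel. By uniqueness of optimal dynamical plans and~\eqref{eq:Opt}, the graph of $r\mapsto\bpi^r$ is the set of all $(r,\bpi)\in(0,1]^2\times\PP(\Geo(X))$ such that
\[
(\ev_0)_\sharp\bpi=\mu_0^r,\qquad(\ev_1)_\sharp\bpi=\mu_1^r,\qquad\int\ell^2\diff\bpi=W_2(\mu_0^r,\mu_1^r)^2.
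\]
The left-hand sides are Borel in $\bpi$: the first two are continuous, and the third is the supremum over $n$ of the continuous functions $\int\min\{\ell^2,n\}\diff\bpi$. The right-hand sides are Borel in $r$, the third by lower semicontinuity of $W_2$. So the graph is Borel, and therefore $r\mapsto\bpi^r$ is Borel. Composing with the continuous map $\bpi\mapsto\int\varphi\diff\bpi$ proves~\ref{i:Borel}.
\end{proof}

Let $W^{1,2}\subset L^2(\mm)$ be the domain of the Cheeger energy, and let $\wug f$ be the minimal weak upper gradient of $f\in W^{1,2}$; see~\cite{AGS13,AGS14}. We need only the defining inequality of weak upper gradients, valid on any metric measure space: for every test plan $\bpi$,
\begin{equation}\label{eq:UG}
\int|f(\gamma_1)-f(\gamma_0)|\diff\bpi\leq\iint_I\wug f(\gamma_t)\,|\dot\gamma_t|\diff t\diff\bpi.
\end{equation}

\begin{cor}\label{c:SL}
All $\QCD$ spaces have the Sobolev-to-Lipschitz property:
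\begin{equation}\tag*{$(\mathsf{SL})$}\label{eq:SL}
\begin{gathered}
\text{if $f\in W^{1,2}$ and $\wug f\leq1$ $\mm$-a.e.,}\\
\text{then $f$ agrees $\mm$-a.e.\ with a $1$-Lipschitz function on $X$.}
\end{gathered}
\end{equation}
\end{cor}

\begin{proof}
Fix a real-valued Borel representative of $f$, and let $S\subset X\times\R$ be the support of the measure $(\mathrm{id},f)_\sharp\mm$. Since $X\times\R$ is second countable, the complement of $S$ is a countable union of null open sets. Hence $X_0\coloneqq\{x:(x,f(x))\in S\}$ has full $\mm$-measure.

Let $x,y\in X_0$ and $\delta>0$. By the definition of support, the sets
\[
A\coloneqq B_\delta(x)\cap\{|f-f(x)|<\delta\},\qquad B\coloneqq B_\delta(y)\cap\{|f-f(y)|<\delta\}
\]
have positive measure. Let $\bpi\coloneqq\bpi^{A,B}$. Bounded compression gives $\wug f(\gamma_t)\leq1$ for $\diff t\otimes\bpi$-a.e.\ $(t,\gamma)$. Therefore, by~\eqref{eq:UG} and~\eqref{eq:Speed},
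\[
|f(x)-f(y)|-2\delta\leq\int|f(\gamma_1)-f(\gamma_0)|\diff\bpi\leq\int\ell\diff\bpi\leq\dd(x,y)+2\delta.
\]
Letting $\delta\downarrow0$ shows that $f|_{X_0}$ is $1$-Lipschitz. Since $\mm$ has full support, $X_0$ is dense, and the continuous extension of $f|_{X_0}$ to $X$ is the required function.
\end{proof}

\begin{rem}
As in~\cite{DS22}, we assumed~\eqref{eq:QCD} only for compactly supported measures. In~\cite{Mil21} it is required for all boundedly supported ones, and under that convention the second step of Lemma~\ref{l:Density} can be dropped. The assumption in~\cite{DS22} that $\mm$ has no atoms was not used.
\end{rem}

\end{document}
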